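\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{Groups, measures, and Baire category}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Question}[Theorem]{Question}
\newcommand{\F}{\mathbb F}
\newcommand{\m}{\mathbf m}
\newcommand{\dpr}{\operatorname{dp-rk}}
\newcommand{\pf}{\noindent{\em Proof. }}
\begin{document}
\maketitle

\begin{abstract}
We determine how compact domination of a definable group depends on
the notion of smallness used, answering a question of Hrushovski,
Peterzil and Pillay. Under the NIP, measure and Baire category give
the same notion. We deduce that a definably amenable NIP group $G$ is
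compactly dominated whenever $G/G^{00}$ is a Lie group whose dimension
is the dp-rank of $G$. Without the NIP the two notions differ, already
in a supersimple theory of rank one. The same construction yields two
definable, finitely satisfiable Keisler measures which do not commute.
\end{abstract}

\section{Introduction}
This paper takes up two matters from the end of \cite{HPP}. The first
is Question 9.2 there. A definable group $G$ is compactly dominated if
each definable set splits only a Haar null set of cosets of $G^{00}$.
The authors ask whether, for groups, one obtains the same notion on
replacing ``null'' by a topological notion of smallness. The second is
the relation between their main theorem, that $\dim(G/G^{00})=\dim(G)$
for $G$ definably compact in an $o$-minimal field, and their
conjecture that such $G$ are compactly dominated. We will see that the
dimension formula implies compact domination for general reasons,
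which have nothing to do with $o$-minimality.

The ingredients are (i) an argument producing the independence
property from any nowhere dense boundary of positive measure, (ii) an
argument showing that a boundary with interior adds one to the
dp-rank, and (iii) a generic version of a Toeplitz sequence.

The compact domination conjecture itself was proved in \cite{HP} for
commutative groups and in \cite{HPP2} in general, using $o$-minimal
dimension theory and the structure of definably compact groups. It is
also known that $fsg$ groups in distal theories are compactly
dominated (see \cite{Simon-distal}, \cite{Simon-book}). The earlier
work closest to (i) is Simon's theorem \cite{Simon-VC} that a
constructible subset of a locally compact group, whose translates form
a VC class, has null boundary. That theorem gives domination of the
{\em generic} types of an $fsg$ group; see \cite{CS} for definably
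amenable groups. Like Simon we intersect translates of a boundary of
positive measure. The additional difficulty here is that the
boundary may be caused by non-generic sets, so that it cannot be read
off from a subset of $G/G^{00}$ defined by a generic type. In (ii) we
view $G/G^{00}$ in the Shelah expansion, an idea from \cite{HP} which
was developed in \cite{Walsberg}.

In Section 2 we define Baire domination, the topological version of
compact domination, and show that it passes to products. Section 3
compares the two notions under the NIP. Section 4 deals with definably
amenable groups, and Section 5 with dimension. Together they prove:

\vspace{2mm}
\noindent (*) {\em Let $G$ be a group definable in an NIP theory. The
following are equivalent.
\begin{itemize}
\item[(a)] $G$ is compactly dominated.
\item[(b)] For each definable $X\subseteq G$, the cosets of $G^{00}$
meeting both $X$ and $G\setminus X$ form a nowhere dense subset of
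$G/G^{00}$.
\item[(c)] $G$ is definably amenable, and each definable set meeting
every coset of $G^{00}$ is generic.
\end{itemize}
These conditions hold whenever $G$ is definably amenable and
$G/G^{00}$ is a Lie group with $\dim(G/G^{00})\geq\dpr(G)$.}
\vspace{2mm}

In Section 6 we construct a supersimple group of $SU$-rank $1$ which
satisfies (b) but not (a). It has $fsg$ and carries two distinct
invariant measures, both definable and finitely satisfiable, which do
not commute. Whether any two definable, finitely satisfiable measures
commute was asked in \cite{CGH}. A variant gives, again in a
supersimple theory, a definable and finitely satisfiable type which is
not finitely approximated. The first such type was found in
\cite{CGH}, in a theory which is not simple.

These results are narrower than those of \cite{HPP}. They settle one
of its questions and give a general reason for its last conjecture.
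Two stronger statements which we have not been able to prove are
recorded at the end.

\vspace{3mm}
\noindent{\em Guide to the proof of (*).} The equivalence of (a) and
(b) is Corollary \ref{equiv}. It needs only Lemma \ref{product} and
Theorem \ref{null}. If a definably amenable group is not compactly
dominated, this equivalence supplies a definable set whose image in
$G/G^{00}$ has interior, although an invariant type does not see it
(Lemma \ref{witness}). Such a set contradicts (c) by Theorem
\ref{criterion}, and contradicts the dimension hypothesis by Theorem
\ref{dimension}. Section 6 uses only Section 2.

\vspace{3mm}
We work in a large saturated model $\bar M$ of a complete theory $T$.
``Definable'' allows parameters, and $G$ is a group definable over
$\emptyset$. A definable subset of $G$ is {\em generic} if finitely
many left translates of it cover $G$. Compact spaces are Hausdorff,
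and $\m$ is normalized Haar measure. For Keisler measures, $G^{00}$,
definable amenability and $fsg$ we follow \cite{HPP}. General facts
about NIP theories can be found in \cite{Simon-book}.

\section{Definable maps and Baire domination}
Here $T$ is arbitrary. Let $\pi:G\to K$ be a surjective homomorphism
to a compact group which is definable over a small set $A$: preimages
of closed sets are type-definable over $A$. Two consequences of
compactness will be used without comment. If $X\subseteq G$ is
definable then $\pi(X)$ is closed. If $F\subseteq U\subseteq K$ with
$F$ closed and $U$ open, then
$\pi^{-1}(F)\subseteq W\subseteq\pi^{-1}(U)$ for some $A$-definable
$W$.

\begin{Definition}{\em The {\em boundary} of a definable
$X\subseteq G$ is the closed set
$$\partial X=\pi(X)\cap\pi(G\setminus X).$$
We say that $G$ is {\em compactly dominated} by $\pi$ if
$\m(\partial X)=0$ for all definable $X$, and {\em Baire dominated} by
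$\pi$ if $\partial X$ is nowhere dense for all definable $X$.}
\end{Definition}

The first notion is that of \cite{HPP}, Definition 9.1. It implies the
second, as non-empty open sets have positive Haar measure. A closed
subset of $K$ is meagre just if it is nowhere dense. When $K$ is a Lie
group this is also equivalent to having topological dimension less
than $\dim(K)$. So in the Lie case Baire domination covers both of the
alternatives suggested after Question 9.2 of \cite{HPP}.

Say that $X$ is {\em decided on} $U\subseteq K$ if $\pi^{-1}(U)$ is
contained in $X$ or disjoint from $X$. The complement of $\partial X$
is the union of the open sets $K\setminus\pi(X)$ and
$K\setminus\pi(G\setminus X)$, and $X$ is decided on each of them.
Hence $G$ is Baire dominated if and only if, for every definable $X$,
every non-empty open set has a non-empty open subset on which $X$ is
decided.

\begin{Lemma}\label{kernel} If $G$ is Baire dominated by $\pi$, then
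$G^{00}$ exists and equals $\ker(\pi)$.
\end{Lemma}
\pf The kernel is type-definable of bounded index. Let $H$ be any such
subgroup, and let $Y\supseteq H$ be definable. Choose a definable
$X\supseteq H$ with $XX^{-1}\subseteq Y$. Then $X$ is generic, so the
closed set $\pi(X)$ has interior. Take $k\in\pi(X)\setminus\partial X$.
We have $\pi^{-1}(k)\subseteq X$, and so $\ker(\pi)\subseteq Y$. Thus
$\ker(\pi)\subseteq H$.\qed

\vspace{3mm}
So we may speak of Baire domination or compact domination without
naming $\pi$. The next lemma is a definable analogue of the
Kuratowski--Ulam theorem.

\begin{Lemma}\label{product} If $G_i$ is Baire dominated by
$\pi_i:G_i\to K_i$ for $i=1,2$, then $G_1\times G_2$ is Baire
dominated by $\pi_1\times\pi_2$.
\end{Lemma}
\pf Let both maps be definable over $A$. Fix a definable
$Y\subseteq G_1\times G_2$ and non-empty open sets $U_i\subseteq K_i$.
Let $\mathcal W$ be the small family of those $A$-definable
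$W\subseteq G_2$ which contain the preimage of some non-empty open
subset of $U_2$. For $W\in\mathcal W$ put
$$D_W^+=\{g\in G_1:W\subseteq Y_g\},\qquad
D_W^-=\{g\in G_1:W\cap Y_g=\emptyset\}.$$
Each fibre $Y_g$ is decided on a non-empty open $V\subseteq U_2$, and
$\pi_2^{-1}(V)$ contains a member of $\mathcal W$. So the definable
sets $D_W^{\pm}$ cover $G_1$. By saturation finitely many of them do.

Choose a non-empty open $U_1'\subseteq U_1$ on which each of these
finitely many sets is decided. One of them, say $D_W^+$ or $D_W^-$,
then contains $\pi_1^{-1}(U_1')$. If $U_2'\subseteq U_2$ is non-empty
and open with $\pi_2^{-1}(U_2')\subseteq W$, then $Y$ is decided on
$U_1'\times U_2'$.\qed

\section{Baire domination and the NIP}
Only one formula needs to have the NIP in the following result.

\begin{Theorem}\label{null} Suppose that $G$ is Baire dominated by
$\pi:G\to K$, and that $X\subseteq G$ is definable with
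$\m(\partial X)>0$. Then the formula $x\in yX$ has the independence
property.
\end{Theorem}
\pf Write $B=\partial X$ and fix $n$. The function
$k\mapsto\m(B\setminus kB)$ is continuous and vanishes at $1$. Choose
an open neighbourhood $O$ of $1$ on which it is less than $\m(B)/n$.
Then
\begin{equation}\label{steinhaus}
k_1B\cap\dots\cap k_nB\neq\emptyset\quad\mbox{for all }
k_1,\dots,k_n\in O.
\end{equation}
For $S\subseteq\{1,\dots,n\}$ let $Y_S$ be the definable set of
$(g_1,\dots,g_n)\in G^n$ for which there is $x\in G$ with
$\{i:x\in g_iX\}=S$.

\vspace{2mm}
\noindent{\em Claim.} The image of $Y_S$ in $K^n$ contains $O^n$.

\noindent{\em Proof.} Given $k_1,\dots,k_n\in O$, take $u$ in the
intersection (\ref{steinhaus}), and any $x\in\pi^{-1}(u)$. Since
$k_i^{-1}u\in\partial X$, we can choose $y_i\in\pi^{-1}(k_i^{-1}u)$
which lies in $X$ if $i\in S$, and outside $X$ otherwise. Put
$g_i=xy_i^{-1}$. Then $\pi(g_i)=k_i$ and $g_i^{-1}x=y_i$. So $x$
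witnesses that $(g_1,\dots,g_n)\in Y_S$, proving the claim.

\vspace{2mm}
By Lemma \ref{product} the $2^n$ sets $\partial Y_S$ are nowhere dense
in $K^n$. Take a point of $O^n$ outside all of them. By the Claim the
fibre over this point meets every $Y_S$, so it is contained in every
$Y_S$. If $(g_1,\dots,g_n)$ lies in that fibre, then all $2^n$ atoms
generated by $g_1X,\dots,g_nX$ are non-empty. As $n$ was arbitrary,
the theorem follows.\qed

\begin{Corollary}\label{equiv} A group definable in an NIP theory is
compactly dominated if and only if it is Baire dominated.\qed
\end{Corollary}

\section{Definably amenable groups}
In this section and the next, $T$ has the NIP, $K=G/G^{00}$, and $\pi$
is the quotient map. We quote the following from Sections 2 and 5 of
\cite{HP} (see also \cite{CS}).

\begin{Fact}\label{fact} (i) If $G$ is definably amenable, there is a
global type $p$ which concentrates on $G^{00}$, is invariant over a
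small model, and satisfies $gp=p$ for all $g\in G^{00}$.

\noindent (ii) If a global type $p(x)$ is invariant over a small model
$M$, then for each $\phi(x,y)$ the set $\{b:\phi(x,b)\in p\}$ is a
finite Boolean combination of sets type-definable over $M$.
\end{Fact}

Assume that $G$ is definably amenable and fix $p$ as in (i). For
definable $X\subseteq G$, whether the formula $gx\in X$ belongs to
$p(x)$ depends only on $\pi(g)$. So we may put
$$X_p=\{\pi(g):\mbox{``}gx\in X\mbox{''}\in p\}\subseteq K.$$
The map $X\mapsto X_p$ respects Boolean operations and left
translation, and $X_p\subseteq\pi(X)$. In particular $X_p\neq\emptyset$
whenever $X$ is generic.

\begin{Lemma}\label{witness} Suppose that $G$ is definably amenable
and not compactly dominated. Then there are a definable $X\subseteq G$
and a non-empty open $U\subseteq K$ such that $U\subseteq\pi(X)$ and
$U\cap X_p=\emptyset$.
\end{Lemma}
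\pf By Corollary \ref{equiv} some boundary $\partial X$ contains a
non-empty open set $U_0$. It suffices to find a non-empty open
$U\subseteq U_0$ which is contained in $X_p$ or disjoint from it. In
the first case we then replace $X$ by its complement.

Choose a small model $M$ over which $X$ and $\pi$ are definable and
$p$ is invariant. Then $\pi$ induces a continuous surjection
$\bar\pi:S_G(M)\to K$. By Fact \ref{fact}(ii), $\bar\pi^{-1}(X_p)$ is a
finite Boolean combination of closed sets. By Zorn's lemma there is a
minimal closed $S\subseteq S_G(M)$ with $\bar\pi(S)=K$.

The boundary of a closed set is nowhere dense. So there is a non-empty
relatively open $O\subseteq S\cap\bar\pi^{-1}(U_0)$ which is contained
in $\bar\pi^{-1}(X_p)$ or disjoint from it. The open set
$U=K\setminus\bar\pi(S\setminus O)$ is non-empty by minimality of $S$.
It is contained in $\bar\pi(O)$, so it is as required.\qed

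\begin{Theorem}\label{criterion} $G$ is compactly dominated if and
only if $G$ is definably amenable and every definable $X\subseteq G$
with $\pi(X)=K$ is generic.
\end{Theorem}
\pf A compactly dominated group is definably amenable by \cite{HPP},
Theorem 9.5. If moreover $\pi(X)=K$, then $X$ contains the coset of
$G^{00}$ over any point outside $\partial X$. As $G^{00}$ has bounded
index, $X$ is generic.

Conversely let $G$ be definably amenable but not compactly dominated,
and take $X$ and $U$ from Lemma \ref{witness}. Choose a definable
$W\subseteq\pi^{-1}(U)$ containing the preimage of a non-empty open set
$U'$. Then
$$U'\subseteq\pi(X\cap W)\quad\mbox{and}\quad
(X\cap W)_p\subseteq X_p\cap U=\emptyset.$$
As $K$ is compact, some finite union $Y$ of left translates of
$X\cap W$ has $\pi(Y)=K$. But $Y_p=\emptyset$, so $Y$ is not
generic.\qed

\section{Dimension and compact domination}
Recall that $\dpr(G)\geq n$ if there are $a\in G$ and $n$ mutually
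indiscernible sequences, none of which is indiscernible over $a$. We
will verify this in the following form.

\begin{Lemma}\label{grid} Let $\phi_1(x,y_1),\dots,\phi_n(x,y_n)$ be
formulas. Suppose that for every $t$ there are parameters $b_{ij}$
($i\leq n$, $j\leq t$) such that, for any choice of indices
$j_i<j_i'\leq t$, the formula
$$x\in G\ \wedge\ \bigwedge_{i\leq n}
\big(\phi_i(x,b_{ij_i})\wedge\neg\phi_i(x,b_{ij'_i})\big)$$
is consistent. Then $\dpr(G)\geq n$.
\end{Lemma}
\pf The hypothesis passes to subsequences of the rows. So by Ramsey's
theorem and compactness it holds for some infinite mutually
indiscernible rows. No row is indiscernible over a realization of the
displayed formula.\qed

\vspace{3mm}
Let $\bar M^{Sh}$ be the expansion of $\bar M$ by all externally
definable sets. By Shelah's theorem \cite{Shelah}, as $T$ has the NIP,
every set definable in $\bar M^{Sh}$ is externally definable.

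\begin{Lemma}\label{basis} Suppose that $G$ is definably amenable and
$K$ is a Lie group. Then $G^{00}$ is definable in $\bar M^{Sh}$.
Moreover there is a family $(V_c)_{c\in C}$ of open subsets of $K$,
uniformly definable in $\bar M^{Sh}$, which is a neighbourhood basis at
$1$.
\end{Lemma}
\pf Give $K$ a bi-invariant Riemannian metric, and write $|k|$ for the
distance from $k$ to $1$. Choose $\rho>0$ so small that the ball of
radius $3\rho$ about $1$ contains no non-trivial subgroup, and that
$|\cdot|^2$ is strictly convex along non-constant geodesics in this
ball. Take a definable $W\supseteq G^{00}$ with $|k|<\rho$ for all
$k\in\pi(W)$.

The set $Y=\pi^{-1}(W_p)$ is externally definable, so
$H=\{g\in G:gY=Y\}$ is definable in $\bar M^{Sh}$. It is a subgroup
containing $G^{00}$. Since $1\in W_p$, we have
$\pi(H)\subseteq W_p\subseteq\pi(W)$. Hence $\pi(H)$ is trivial and
$H=G^{00}$.

Thus $K$ is interpretable in $\bar M^{Sh}$, and the open neighbourhood
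$C=K\setminus\pi(G\setminus W)$ of $1$ is definable there. For $c\in C$
put
$$V_c=c^{-1}\big(C\cap cC^{-1}c\big),$$
an open neighbourhood of $1$. Let $c_0$ be a point of the closure
$\overline C$ at which $|\cdot|$ is largest.

\vspace{2mm}
\noindent{\em Claim.}
$\overline C\cap c_0\overline C^{\,-1}c_0=\{c_0\}$.

\noindent{\em Proof.} Suppose $y\neq c_0$ is in the intersection. Write
$y=c_0\exp(\xi)$ with $\xi$ of length less than $2\rho$. Then
$c_0\exp(-\xi)=c_0y^{-1}c_0$ also lies in $\overline C$. The geodesic
$c_0\exp(s\xi)$, $|s|\leq1$, stays in the ball of radius $3\rho$. It
has both ends in $\overline C$ and midpoint $c_0$. By strict convexity
one of its ends is further from $1$ than $c_0$ is, a contradiction.

\vspace{2mm}
By the Claim and compactness, any given neighbourhood of $c_0$ contains
$\overline C\cap c\overline C^{\,-1}c$ for all $c$ close enough to
$c_0$. Letting $c$ tend to $c_0$ within $C$, we see that the $V_c$ are
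arbitrarily small.\qed

\begin{Theorem}\label{dimension} Suppose that $G$ is definably amenable
and that $G/G^{00}$ is a Lie group of dimension $d$. Then either $G$ is
compactly dominated, or $\dpr(G)\geq d+1$.
\end{Theorem}
\pf Suppose $G$ is not compactly dominated, and take $X$ and $U$ from
Lemma \ref{witness}. Embed a closed $d$-dimensional cube $Q$ in $U$,
with pairs of opposite faces $F_i^-,F_i^+$ for $i=1,\dots,d$. For each
$i$ choose a definable $W_i\subseteq G$ which contains
$\pi^{-1}(F_i^-)$ and is disjoint from $\pi^{-1}(F_i^+)$. Put
$E_i=\pi(W_i)$. We apply Lemma \ref{grid} to the $d+1$ relations
$$\pi(x)\in E_iV_{\pi(y)}\quad(i=1,\dots,d),\qquad\qquad xy\in X.$$
By Lemma \ref{basis} and Shelah's theorem, each of the first $d$ is the
trace on $\bar M$ of a formula with parameters in an elementary
extension. So it is enough to find, for each $t$, suitable rows and
realizations in $\bar M$.

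Fix $t$. Choose $c_1,\dots,c_t\in C$ such that
$\overline{V_{c_{j+1}}}\subseteq V_{c_j}$, and such that $E_iV_{c_1}$
misses $F_i^+$ for each $i$. The sets $A_{ij}=E_iV_{c_j}$ are open,
contain $F_i^-$, miss $F_i^+$, and satisfy
$\overline{A_{ij'}}\subseteq A_{ij}$ for $j<j'$. They give the first
$d$ rows. Let $\eta$ range over the finitely many choices of pairs
$j_i<j_i'$, for $i=1,\dots,d$.

\vspace{2mm}
\noindent{\em Claim 1.} For each $\eta$ there is $k_\eta\in Q$ lying in
$A_{ij_i}\setminus A_{ij_i'}$ for all $i\leq d$.

\noindent{\em Proof.} Let $\theta_i:K\to[0,1]$ be continuous, equal to
$0$ on $\overline{A_{ij'_i}}$ and to $1$ outside $A_{ij_i}$. Then
$\theta_i$ is $0$ on $F_i^-$ and $1$ on $F_i^+$. By the
Poincar\'e--Miranda theorem there is a point of $Q$ at which every
$\theta_i$ equals $1/2$. Take this point as $k_\eta$.

\vspace{2mm}
\noindent{\em Claim 2.} For each finite $F\subseteq\pi^{-1}(U)$ there is
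$b\in G^{00}$ with $Fb\cap X=\emptyset$.

\noindent{\em Proof.} As $U\cap X_p=\emptyset$, the type $p$ contains
the formula $gx\notin X$ for each $g\in F$. It also concentrates on
$G^{00}$. Apply saturation.

\vspace{2mm}
We now choose the last row $b_1,\dots,b_t\in G^{00}$, together with
points $x_{\eta,j}\in\pi^{-1}(k_\eta)$, by induction on $j$. First use
Claim 2 to choose $b_j$ so that $x_{\eta,l}b_j\notin X$ for all $\eta$
and all $l<j$. Since $\pi(Xb_j^{-1})=\pi(X)\supseteq Q$, we can then
choose, for each $\eta$, a point $x_{\eta,j}\in\pi^{-1}(k_\eta)$ with
$x_{\eta,j}b_j\in X$.

Given $\eta$ and a pair $j<j'$ in the last row, the point $x_{\eta,j}$
satisfies $xb_j\in X$ and $xb_{j'}\notin X$. By Claim 1 it also
satisfies the conditions imposed by $\eta$. Lemma \ref{grid} gives
$\dpr(G)\geq d+1$.\qed

\vspace{3mm}
This completes the proof of (*). As an illustration we recover the
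compact domination conjecture, first proved in \cite{HP} and
\cite{HPP2}, directly from the results of the paper in which it was
posed.

\begin{Corollary} A definably compact group $G$ in a saturated
$o$-minimal expansion of a real closed field is compactly dominated.
\end{Corollary}
\pf By Section 8 of \cite{HPP}, $G$ is definably amenable and
$G/G^{00}$ is a Lie group of dimension $\dim(G)$. The dp-rank of a
definable set in an $o$-minimal structure is its dimension. Apply
Theorem \ref{dimension}.\qed

\section{Supersimple groups and Toeplitz predicates}
We now show that the NIP cannot be dropped from Corollary \ref{equiv}.
We add to a stable group a generic predicate, in the manner of
\cite{CP}, but prescribe its values over a dense open subset of the
compact quotient. Generic predicates with constraints were used in
\cite{CHK} to obtain groups which are not definably amenable. Our
prescription imitates the Toeplitz sequences of Oxtoby \cite{Oxtoby}
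and Williams \cite{Williams}, whose flows are minimal but not uniquely
ergodic. The case $v\equiv0$ below is modelled on the square-free
integers, whose theory was shown to be supersimple in \cite{BT}.

Let $K_n=\F_2^{\,n+2}$ for $n\geq1$, and $K=\prod_nK_n$. Put
$$B=\{k\in K:k_n\neq0\mbox{ for all }n\}.$$
This set is closed and nowhere dense, and
$\m(B)\geq1-\sum_n2^{-n-2}=3/4$. Fix a function
$v:\{1,2,\dots\}\to\{0,1\}$. For $k\notin B$ let $\ell(k)$ be the least
$n$ with $k_n=0$, and put $f(k)=v(\ell(k))$. So $f$ is locally constant
on $K\setminus B$. For $e\in\{0,1\}$ let $f_e$ be the extension of $f$
to $K$ which takes the value $e$ on $B$.

The language has $+$, $0$, unary predicates for the fibres of maps
$\pi_n:G\to K_n$, and a unary predicate $Z$. We write $\pi=(\pi_n)_n$
and treat $Z$ as $\{0,1\}$-valued. The theory $T_v$ has the following
axioms.
\begin{itemize}
\item[(1)] $G$ is an $\F_2$-vector space and each $\pi_n$ is a
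homomorphism.
\item[(2)] For each $n$: if $\ell(\pi(x))=n$ then $Z(x)=v(n)$.
\item[(3)] For $N\geq m\geq0$: let $a_1,\dots,a_m$ be distinct, let
$u\in\prod_{n\leq N}K_n$, and let $\epsilon\in\{0,1\}^m$. Suppose that
$\epsilon_i=v(n)$ whenever $n\leq N$ is least with $u_n=\pi_n(a_i)$.
Then there is $x$ with $\pi_n(x)=u_n$ for $n\leq N$ and
$Z(x+a_i)=\epsilon_i$ for $i\leq m$.
\end{itemize}

\begin{Lemma}\label{QE} $T_v$ is consistent and complete, and has
quantifier elimination. In a saturated model the following holds. Let
$A$ be a small subspace and $k\in K$. Let $\epsilon:A\to\{0,1\}$
satisfy $\epsilon(a)=f(k+\pi(a))$ whenever $k+\pi(a)\notin B$. Then
there is $x\notin A$ with $\pi(x)=k$ and $Z(x+a)=\epsilon(a)$ for all
$a\in A$.
\end{Lemma}
\pf Let $A$ satisfy (1) and (2), and consider an instance of (3) with
the $a_i$ in $A$. For $n>N$ we have $|K_n|>m$. So $u$ extends to some
$k\in K$ with $k_n\neq\pi_n(a_i)$ for all $n>N$ and all $i$. Form
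$A\oplus\F_2x$ with $\pi(x)=k$. On $x+A$ define $Z$ by (2) wherever (2)
applies. Each $k+\pi(a_i)$ either has its first zero at an index
$\leq N$, in which case $Z(x+a_i)=\epsilon_i$ by hypothesis, or lies in
$B$. In the latter case we are free to put $Z(x+a_i)=\epsilon_i$.
Define the remaining values arbitrarily. A union of a chain of such
extensions, starting from $\{0\}$, gives a model of $T_v$.

For the last assertion it suffices, by saturation, to treat distinct
$a_1,\dots,a_m\in A$ and the first $N\geq m$ coordinates of $k$. Append
a coordinate $u_{N+1}$ different from every $\pi_{N+1}(a_i)$, and apply
(3) with $N+1$ in place of $N$. The resulting $x$ differs from each
$a_i$.

The quantifier-free type of an element $x\notin A$ over $A$ is
determined by $\pi(x)$ and the function $a\mapsto Z(x+a)$. So the
assertion just proved shows that the isomorphisms between small
substructures of saturated models form a back-and-forth system. The
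system is non-empty, as $Z(0)=v(1)$ in every model.\qed

\begin{Proposition}\label{example} $T_v$ is supersimple of $SU$-rank
$1$. The group $G$ is Baire dominated, with $G/G^{00}=K$, but it is not
compactly dominated.
\end{Proposition}
\pf For the first statement it is enough to show that a non-algebraic
$1$-type $q(x,\bar a)$ over a finite tuple does not divide over
$\emptyset$. Such a type prescribes $\pi(x)$, and a value $\epsilon_s$
of $Z(x+s(\bar a))$ for each linear term $s$. Let $(\bar a^j)_{j<\omega}$
be an indiscernible sequence in $tp(\bar a)$. Then $\pi(\bar a^j)$ does
not depend on $j$. If $s(\bar a^i)=s'(\bar a^j)$ for some $i<j$, then
by indiscernibility
$$s'(\bar a^1)=s(\bar a^0)=s'(\bar a^2)=s(\bar a^1),$$
and so $\epsilon_s=\epsilon_{s'}$. Thus the types $q(x,\bar a^j)$ make
no conflicting prescriptions. Their union is consistent by Lemma
\ref{QE}.

By Lemma \ref{QE}, $\pi$ maps the saturated model onto $K$. Every
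definable subset of $G$ is a Boolean combination of singletons,
preimages of clopen sets, and translates of $Z$. Its boundary is
therefore contained in a finite union of points and translates of $B$,
which is nowhere dense. So $G$ is Baire dominated, and
$G^{00}=\ker(\pi)$ by Lemma \ref{kernel}. Finally Lemma \ref{QE} shows
that $\partial Z=B$, and $\m(B)>0$.\qed

\vspace{3mm}
We turn to measures. For $k\in K$ and $e\in\{0,1\}$, Lemma \ref{QE}
gives a complete non-algebraic global type $p_{k,e}$ determined by
$$\pi(x)=k,\qquad Z(x+a)=f_e(k+\pi(a))\quad(a\in G).$$
Its translate by $a$ is $p_{k+\pi(a),e}$. For definable $X$ the set of
$k$ with $X\in p_{k,e}$ is Borel, by quantifier elimination. Hence
$$\mu_e(X)=\m(\{k:X\in p_{k,e}\})$$
defines a translation invariant Keisler measure, and
\begin{equation}\label{gap}
\mu_1(Z)-\mu_0(Z)=\m(B)>0.
\end{equation}
Both measures are definable over $\emptyset$. Indeed, let $\phi(x,y)$
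be quantifier-free, and fix the truth values at $b$ of its atomic
subformulas not involving $x$. Then $\mu_e(\phi(x,b))$ is a continuous
function of $\pi(b)$, because translation is continuous on
$L^1(K,\m)$.

\begin{Lemma}\label{fs} Suppose that $v$ takes the value $e$ infinitely
often. Then every formula in $p_{k,e}$ contains a coset of $G^{00}$.
Consequently $p_{k,e}$ is generic, $p_{k,e}$ and $\mu_e$ are finitely
satisfiable in every model, and $G$ has $fsg$.
\end{Lemma}
\pf We may assume that the formula is the conjunction of
$\pi_n(x)=k_n$ for $n\leq N$, and of $x\neq a_i$ and
$Z(x+a_i)=f_e(k+\pi(a_i))$ for $i\leq m$. Enlarge $N$ so that $N\geq m$,
and so that $\ell(k+\pi(a_i))\leq N$ whenever $k+\pi(a_i)\notin B$.
Choose $N<n_1<\dots<n_m$ with $v(n_i)=e$. Define $k'\in K$ as follows.
Put $k'_n=k_n$ for $n\leq N$, and $k'_{n_i}=\pi_{n_i}(a_i)$ for
$i\leq m$. For every other $n$ take $k'_n$ different from all the
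$\pi_n(a_i)$.

Then $k'\neq\pi(a_i)$ and $k'+\pi(a_i)\notin B$. If
$k+\pi(a_i)\notin B$, then $k'+\pi(a_i)$ has its first zero in the same
place as $k+\pi(a_i)$. Otherwise its first zero is at one of the $n_j$.
In both cases $f(k'+\pi(a_i))=f_e(k+\pi(a_i))$. So every point of
$\pi^{-1}(k')$ satisfies the formula.

By compactness the formula contains the preimage of a non-empty basic
clopen set. Such a preimage is generic, and meets every model by (3).
The remaining statements follow.\qed

\vspace{3mm}
For definable measures the Morley product is given by
$$(\mu_x\otimes\nu_y)(\phi(x,y))=\int\mu(\phi(x,b))\,d\nu(b),$$
and $\mu,\nu$ {\em commute} if $\mu_x\otimes\nu_y=\nu_y\otimes\mu_x$. A
measure or type $\mu$ is {\em finitely approximated} if for each
$\phi(x,y)$ and $\delta>0$ there are $a_1,\dots,a_r$ such that, for all
$b$, the proportion of $i$ with $\models\phi(a_i,b)$ is within $\delta$
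of $\mu(\phi(x,b))$. Under the NIP, definable and finitely satisfiable
measures are finitely approximated and commute with one another
\cite{HPS}, and an $fsg$ group has exactly one invariant measure
\cite{HP}. All of this fails in the theories $T_v$.

\begin{Theorem}\label{measures} (i) Let $v$ take both values infinitely
often. Then $G$ has $fsg$, and $\mu_0,\mu_1$ are distinct invariant
measures, both definable and finitely satisfiable. They do not commute,
and neither is finitely approximated. There is also a definable,
finitely satisfiable measure which does not commute with itself.

\noindent (ii) Let $v\equiv0$. Then $p_{0,0}$ is a definable, finitely
satisfiable type which is not finitely approximated.
\end{Theorem}
\pf (i) The first sentence follows from Lemma \ref{fs} and (\ref{gap}).
Let $\phi(x,y)$ be the formula $x+y\in Z$. By invariance,
$$(\mu_{0,x}\otimes\mu_{1,y})(\phi)=\mu_0(Z),\qquad
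(\mu_{1,y}\otimes\mu_{0,x})(\phi)=\mu_1(Z),$$
so the measures do not commute. Suppose that $a_1,\dots,a_r$
approximate $\mu_0$ on $\phi$ to within $\delta$. Then
$r^{-1}\sum_iZ(a_i+b)$ is within $\delta$ of $\mu_0(Z)$ for every $b$.
Integrating over $b$ against $\mu_1$ gives
$|\mu_1(Z)-\mu_0(Z)|\leq\delta$. For small $\delta$ this contradicts
(\ref{gap}). The same argument applies with the measures interchanged.

Let $C_0$ be the preimage under $\pi_1$ of a subgroup of index $2$, and
let $C_1$ be its other coset. The measure
$$\lambda(X)=\mu_0(X\cap C_0)+\mu_1(X\cap C_1)$$
is definable and finitely satisfiable. Consider the formula
$x\in C_0\wedge y\in C_1\wedge x+y\in Z$. It has measure
$\frac12\mu_0(Z\cap C_1)$ under $\lambda_x\otimes\lambda_y$, and
$\frac12\mu_1(Z\cap C_1)$ under $\lambda_y\otimes\lambda_x$. These
differ by $\frac12\m(B\cap\pi(C_1))\geq\frac18$.

(ii) Here $f_0\equiv0$, so $p_{0,0}$ contains $x+a\notin Z$ for every
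$a$. It is definable over $\emptyset$ by quantifier elimination, and
finitely satisfiable by Lemma \ref{fs}. If $a_1,\dots,a_r$ approximated
it on $\phi$ to within $\delta$, then integration against $\mu_1$ would
give $\m(B)=\mu_1(Z)\leq\delta$, which fails for small $\delta$.\qed

\vspace{3mm}
\noindent{\bf Remark.} In case (i) the generic types $p_{k,0}$ and
$p_{k,1}$ disagree about $Z$ for every $k\in B$. So even the generic
compact domination of \cite{Simon-VC} fails. Also $\mu_e$ is the measure
$\mu_p$ constructed in \cite{HPP}, Proposition 6.2, from $p=p_{0,e}$.
Without the NIP, then, that construction can depend on $p$ even when it
makes sense.

\vspace{3mm}
Our counterexample has a profinite quotient, and our proof of Theorem
\ref{dimension} uses an invariant type twice. This leaves the following
open.

\begin{Question} (i) In an arbitrary theory, if $G$ is Baire dominated
and $G/G^{00}$ is a Lie group, is $G$ compactly dominated?

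\noindent (ii) Does Theorem \ref{dimension} hold without definable
amenability?
\end{Question}

\end{document}
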